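\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sq}{Sq_1}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Higher Toda brackets and cup-one squares for $E_2$-ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove laws for Toda brackets of every length, and for the cup-one square, in the homotopy groups of an arbitrary $E_2$-ring spectrum. For triple brackets in a connective commutative ring spectrum they give back the laws of Baues and Muro. We also show that our shuffle laws generate all universal linear relations among strictly defined brackets of a given length, even for $E_\infty$-ring spectra.
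\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The commutativity of a ring spectrum $R$ imposes relations on the Toda brackets in $\pi_*R$. Toda found such relations for triple brackets in the stable stems \cite{toda}. Baues and Muro proved them for all connective commutative ring spectra, together with exact formulas for the cup-one square of a sum and of a product \cite[Theorem 1.9]{BM}. We improve their theorem in three ways.

First, we treat brackets of \emph{every length}. We extend the symmetry law, the Jacobi identity and the two laws for $\br{a,b,a}$ to all lengths, and we add a family of shuffle laws (Definition \ref{laws} and Theorem \ref{main1}).

Second, we only assume that $R$ is an \emph{$E_2$-ring spectrum}, and we do not assume connectivity. The laws for brackets need no correction in this generality. The sum and product formulas each acquire a Browder bracket, which vanishes for $E_3$-ring spectra (Corollary \ref{triple}). The correction terms are necessary, and the laws fail for homotopy commutative $E_1$-ring spectra (Proposition \ref{sharp}).

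Third, the shuffle laws are \emph{complete}. For each $n$ we construct $E_\infty$-ring spectra whose $n$-fold brackets satisfy no other linear relations, integrally and with repeated entries allowed (Theorem \ref{main2}).

The proofs in \cite{BM} use an algebraic model which records only secondary information and therefore does not see longer brackets. We work instead with $R$-modules filtered by a partially ordered set. The main tool says that the brackets along the maximal chains of such a module add up to zero (Theorem \ref{paths}). The $E_2$-structure supplies the modules, through tensor products and duals.

Section 1 contains the statements and the comparison with earlier work. The remaining sections contain the proofs.

\section{Higher operations and their laws}

We use $E_k$-ring spectra in the sense of \cite{HA}. Let $R$ be an $E_1$-ring spectrum. Modules are right $R$-modules, and a \emph{morphism of degree $k$} is an element of $\pi_k$ of a mapping spectrum $\map(X,Y)$. The endomorphisms of $R$ thus form the $\Z$-graded ring $\pi_*R$. A cofiber sequence $X\to Y\to Z$ has a connecting morphism $Z\to X$ of degree $-1$. Its sign is chosen so that for dg modules it is induced by the differential. Elements of $\pi_*R$ are always homogeneous, and we put $\nm a=\abs a+1$.

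A \emph{cell} is a module $S$ with an invertible morphism $\iota\colon R\to S$ of some degree $e$, its \emph{generator}. Let $S'$ be another cell, with generator $\iota'$. The \emph{label} of a morphism $\delta\colon S'\to S$ of degree $-1$ is the element $a\in\pi_*R$ with
\begin{equation}\label{label}
\delta\iota'=(-1)^e\,\iota\, a .
\end{equation}

\begin{defn}\label{bracket}
A \emph{defining system} for $a_1,\dots,a_n\in\pi_*R$, $n\ge2$, consists of cells $S_0,\dots,S_n$ with generators $\iota_i$, a filtered module $0=Y_0\to\dots\to Y_{n-1}=Y$ with $Y_i/Y_{i-1}=S_i$, and morphisms of degree $-1$
\[S_n\xrightarrow{\ \alpha\ }Y\xrightarrow{\ \beta\ }S_0.\]
The resulting morphisms $S_i\to S_{i-1}$, given by $\beta$, by the connecting morphisms and by $\alpha$, must have labels $a_i$. The \emph{value} of the system is the element $t$ with $\beta\alpha\iota_n=\iota_0t$. The \emph{Toda bracket}
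\[\br{a_1,\dots,a_n}\subset\pi_{\abs{a_1}+\dots+\abs{a_n}+n-2}R\]
is the set of all values. It is \emph{strictly defined} if $\br{a_i,\dots,a_j}\subset\{0\}$ for all $i<j$ with $(i,j)\ne(1,n)$.
\end{defn}

Up to sign this is the usual definition by filtered objects \cite{cohen,CF}. We have $\br{a,b}=\{(-1)^{\nm a}ab\}$, so a triple bracket is strictly defined as soon as it is defined. A strictly defined bracket is non-empty by Lemma \ref{basic}.

If $R$ comes from a dg algebra $A$, the filtered modules above are twisted complexes \cite{BK}, with differential $d\iota_j=\sum_{i<j}(-1)^{e_i}\iota_iy_{ij}$ where $e_i=\abs{\iota_i}$. Write $\bar y=(-1)^{\nm y}y$. A defining system then amounts to elements $y_{ij}\in A$, for $0\le i<j\le n$ and $(i,j)\neq(0,n)$, such that $y_{i-1,i}$ represents $a_i$. They satisfy the first equation below, and the second gives the value:
\begin{equation}\label{massey}
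dy_{ij}=-\sum_{i<k<j}\bar y_{ik}y_{kj},\qquad t=\sum_{0<k<n}\bar y_{0k}y_{kn}.
\end{equation}
So our brackets are Massey products in this case. Taking $n=3$ shows that the triple bracket with the sign convention of \cite{BM} is
\[\{a,b,c\}=(-1)^{\nm b}\br{a,b,c}.\]

Now let $R$ be an $E_2$-ring spectrum and let $a,b$ have even degree. The full twist of two little discs defines the \emph{Browder bracket} $[a,b]\in\pi_{\abs a+\abs b+1}R$. It vanishes if $R$ is $E_3$, since the full twist is then null-homotopic. The half twist, pasted with a track from the symmetry of $S^{\abs a}\wedge S^{\abs a}$ to the identity, defines the \emph{cup-one square} $\sq(a)\in\pi_{2\abs a+1}R$. Here a \emph{track} is a homotopy class of homotopies, and the tracks are specified in Section \ref{groupoid}. Reversing the sense of rotation changes the sign of both operations. This only affects (H10) below, and we fix the sense in Lemma \ref{fold}. We write $\eta$ for the Hopf map.

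A \emph{shuffle} $w$ of two sequences $u=(a_1,\dots,a_p)$ and $v=(c_1,\dots,c_q)$ is an interleaving which preserves the order of each. Its sign $\varepsilon(w)$ is the product of the factors $(-1)^{\nm{a_i}\nm{c_j}}$ over all pairs such that $c_j$ precedes $a_i$ in $w$.

\begin{defn}\label{laws}
The \emph{higher Toda laws} are the following statements, numbered to match (T7)--(T12) in \cite[Definition 1.8]{BM}. In (H8), (H9), (H10) and (H13) the displayed brackets are assumed to be strictly defined.
\begin{enumerate}
\item[(H7)] $\br{a_n,\dots,a_1}=(-1)^{n-1+\sum_{i<j}\nm{a_i}\nm{a_j}}\br{a_1,\dots,a_n}$.
\item[(H8)] For $n\ge3$,
\[0\in\sum_{k=0}^{n-1}(-1)^{(\nm{a_1}+\dots+\nm{a_k})(\nm{a_{k+1}}+\dots+\nm{a_n})}\br{a_{k+1},\dots,a_n,a_1,\dots,a_k}.\]
\item[(H9)] For $\abs a$ odd and $m\ge1$,
\[0\in\br{b_1,\dots,b_m,a,2a}+\sum_{j=0}^{m-1}\br{b_1,\dots,b_j,a,b_{j+1},\dots,b_m,a}.\]
\item[(H10)] For $\abs a$ even and $m\ge1$, the bracket $\br{b_1,\dots,b_m,\sq(a)}$ meets
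\[\sum_{j=0}^{m-1}(-1)^{\nm{b_{j+1}}+\dots+\nm{b_m}}\br{b_1,\dots,b_j,a,b_{j+1},\dots,b_m,a}.\]
\item[(H11)] For $\abs a=\abs b$ even,
\[\sq(a+b)=\sq(a)+\sq(b)+\Bigl(\frac{\abs a}2+1\Bigr)ab\eta+[a,b].\]
\item[(H12)] For $\abs a$ and $\abs b$ even,
\[\sq(ab)=a^2\sq(b)+\sq(a)b^2+\frac{\abs a\abs b}4a^2b^2\eta+ab[a,b].\]
\item[(H13)] For non-empty sequences $u$ and $v$ we have $0\in\sum_w\varepsilon(w)\br w$, where $w$ runs over the shuffles of $u$ and $v$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main1}
The homotopy groups of any $E_2$-ring spectrum, connective or not, satisfy the higher Toda laws.
\end{thm}

This is the combination of Theorems \ref{cup}, \ref{shuffle}, \ref{repeat}, \ref{reverse} and \ref{cyclic} below. It applies in particular to the endomorphisms of the unit in any monoidal stable $\infty$-category whose tensor product is exact in each variable.

\begin{cor}\label{triple}
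Let $R$ be an $E_2$-ring spectrum. The following relations hold whenever the brackets are defined.
\begin{enumerate}
\item[(T6)] $a\eta\in\{2,a,2\}$.
\item[(T7)] $\{a,b,c\}=(-1)^{\abs a\abs b+\abs b\abs c+\abs c\abs a+1}\{c,b,a\}$.
\item[(T8)] $0\in(-1)^{\abs a\abs c}\{a,b,c\}+(-1)^{\abs b\abs a}\{b,c,a\}+(-1)^{\abs c\abs b}\{c,a,b\}$.
\item[(T9)] $\{a,b,a\}$ meets $(-1)^{\abs b}\{b,a,2a\}$ if $\abs a$ is odd.
\item[(T10)] $\pm b\,\sq(a)\in\{a,b,a\}$, for both signs, if $\abs a$ is even.
\end{enumerate}
If $R$ is an $E_3$-ring spectrum, then \emph{(H11)} and \emph{(H12)} hold without the Browder brackets. These are the laws \emph{(T11)} and \emph{(T12)} of \cite{BM}.
\end{cor}

\begin{proof}
Take $n=3$ in (H7) and (H8), and $m=1$ in (H9) and (H10). The sign in (T10) is immaterial by (T7). The unit has $\sq(1)=0$ and $[1,1]=0$, so $\sq(2)=\eta$ by (H11). Now (T6) is a case of (T10).
\end{proof}

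\begin{rem}
The remaining laws (T1)--(T5) of \cite{BM} are the linearity and juggling rules. They do not involve commutativity and are known to hold in any triangulated category. Hence Corollary \ref{triple} gives \cite[Theorem 1.9]{BM} for all $E_3$-ring spectra. We make no claim that our tracks equal the ones chosen there, only that they satisfy the same laws. Juggling rules for brackets of any length in monoidal stable $\infty$-categories are proved in \cite[Section 3]{CDN}, and self-duality in triangulated categories is proved in \cite{CF}.
\end{rem}

\begin{rem}
Several of the laws have ancestors. Reversal and cyclic rules for Massey products of cochains go back to Kraines \cite{kraines} and May \cite{may}, and we take the notion of a strictly defined bracket from \cite{may}. For the sphere spectrum compare \cite[Chapter 2]{kochman}. The cochain version of (T10) is due to Hirsch \cite{hirsch}. In algebra, shuffle relations come from $C_\infty$-structures \cite{kad} or from the product on the bar construction of a Hirsch algebra \cite{san}. The Browder terms in (H11) and (H12) have the same shape as in F.~Cohen's formulas for the homology of double loop spaces \cite{CLM}. See \cite{lawson} for operations on $E_n$-ring spectra and \cite[V.1]{BMMS} for the $H_\infty$ case. We have not found (H13), or (H9) and (H10) with $m\geq2$, in the literature on Toda brackets, even for the sphere spectrum.
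\end{rem}

The next theorem is the converse of (H13). For a graded abelian group $V$, let $\mathrm{Sh}_n\subset V^{\otimes n}$ be the subgroup generated by the sums $\sum_w\varepsilon(w)w$ over the shuffles of two non-empty sequences of total length $n$.

\begin{thm}\label{main2}
Let $n\ge3$ and let $V$ be a finitely generated free graded abelian group concentrated in positive degrees. There is a connective $E_\infty$-ring spectrum $R$ with $V\subset\pi_*R$ which has the following properties.
\begin{enumerate}
\item All brackets of length less than $n$ with entries in $V$ are $\{0\}$.
\item Each bracket of length $n$ with entries in $V$ has exactly one element.
\item These elements define a homomorphism $V^{\otimes n}\to\pi_*R$ whose kernel is exactly $\mathrm{Sh}_n$.
\end{enumerate}
\end{thm}

\begin{prop}\label{sharp}
For every $n\ge3$ there is a homotopy commutative $E_1$-ring spectrum in which \emph{(H7)}, \emph{(H8)} and \emph{(H13)} fail for brackets of length $n$. There is an $E_2$-ring spectrum with elements $a,b$ of degree $0$ such that $[a,b]$ and $ab[a,b]$ have infinite order.
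\end{prop}

Both statements are proved in Section \ref{examples}. Theorem \ref{main2} concerns linear relations among brackets of one length when the shorter brackets vanish. We do not claim that Definition \ref{laws} implies all laws of every other shape.

Here is a sample consequence of the two theorems.

\begin{prop}
Let $R$ be an $E_2$-ring spectrum and suppose that the $n$-fold bracket $\br{a,\dots,a}$, $n\ge3$, is strictly defined. Let $t$ be one of its elements and let $I$ be the subgroup generated by the differences of its elements. Then $t\in I$, unless for some prime $p$ either $\abs a$ is odd and $n=p^k$, or $\abs a$ is even and $n=2p^k$. In these cases $pt\in I$, and for $\abs a>0$ there are $E_\infty$ examples where $I=0$ and $t$ has order $p$.
\end{prop}

\begin{proof}
By (H13), $c_it\in I$ for $0<i<n$, where $c_i$ is the sum of the signs of the $(i,n-i)$-shuffles. If $\abs a$ is odd then $c_i=\binom ni$. If $\abs a$ is even then $c_i=0$ when $i$ and $n-i$ are both odd, and $c_i=\binom{\lfloor n/2\rfloor}{\lfloor i/2\rfloor}$ otherwise. The greatest common divisor of the $c_i$ is $p$ in the listed cases and $1$ in all others. The examples come from Theorem \ref{main2} with $V$ of rank one.
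\end{proof}

\section{Complexes over partially ordered sets}

In this section $R$ is any $E_1$-ring spectrum.

Let $P$ be a finite poset and let $X$ be a functor from $P$ to the $\infty$-category of modules. For a down-set $J\subset P$, let $X(J)$ be the colimit of $X$ over $J$. This takes unions of down-sets to push-outs. A \emph{convex} subset is a difference $I=J\setminus J'$ of down-sets $J'\subset J$. The module $X(I)=X(J)/X(J')$ depends only on $I$, and each down-set $I'$ of $I$ gives a cofiber sequence
\[X(I')\longrightarrow X(I)\longrightarrow X(I\setminus I').\]

\begin{defn}
A \emph{complex over $P$} is such a functor $X$ together with the structure of a cell on each $S_p=X(\{p\})$. If $p$ covers $q$, written $q\lessdot p$, the \emph{label} of this cover is the label of the connecting morphism $S_p\to S_q$ of $X(\{q,p\})$. The \emph{word} of a saturated chain $p_0\lessdot\dots\lessdot p_k$ is its sequence of labels, read upwards.
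\end{defn}

If $p$ is maximal, extending a complex from $P\setminus\{p\}$ to $P$ is the same as giving a cell $S_p$ and an \emph{attaching morphism} $\alpha_p\colon S_p\to X(P_{<p})$ of degree $-1$. For a complex $K$ over a chain of integers, $K[i,j]$ denotes its value on the interval from $i$ to $j$.

\begin{lem}\label{basic}
\begin{enumerate}
\item Suspension preserves labels and values. Hence the degree of one generator in a complex or a defining system can be prescribed.
\item Changing the sign of one entry changes the sign of a bracket.
\item If $\br{a_i,\dots,a_j}\subset\{0\}$ for all $1\le i<j\le n$, there is a complex over $\{0<\dots<n\}$ with word $(a_1,\dots,a_n)$. A strictly defined bracket is non-empty.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The invertible morphisms $\sigma\colon X\to\Sigma X$ of degree $1$ satisfy $(\Sigma f)\sigma=(-1)^{\abs f}\sigma f$. Use the generators $\sigma\iota$ and apply (\ref{label}).

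(2) To change the sign of $a_i$, change the signs of $\iota_i,\dots,\iota_n$.

(3) Suppose that $K[0,k-1]$ has been constructed. Start with the morphism $S_k\to S_{k-1}$ with label $a_k$ and lift it successively to $K[i,k-1]$ for $i=k-2,\dots,0$. The obstruction at step $i$ is the composite $S_k\to K[i+1,k-1]\to S_i$. It gives an element of $\br{a_{i+1},\dots,a_k}$, so it vanishes. If $\br{a_1,\dots,a_n}$ is only strictly defined, the procedure works up to the very last obstruction, which is an element of this bracket.
\end{proof}

\begin{thm}\label{paths}
Let $P$ be a finite poset with at least three elements, a least element $\bot$ and a greatest element $\top$. Let $X$ be a complex over $P$, and write $w(\gamma)$ for the word of a chain $\gamma$. If $\br{w(\gamma)}$ is strictly defined for every maximal chain $\gamma$, then
\[0\in\sum_{\gamma\text{ maximal}}\br{w(\gamma)}.\]
\end{thm}

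\begin{proof}
We unfold $X$ into a complex over a tree. Let $\Gamma_p$ be the set of descending saturated chains $p=p_0\gtrdot\dots\gtrdot p_k$, $k\ge0$, where $\gamma\le\gamma'$ if $\gamma'$ is an initial segment of $\gamma$. Let $\pi\colon\Gamma_p\to P$ send a chain to its last element. The poset $\Gamma_p$ has greatest element $(p)$, and
\[\Gamma'_p=\Gamma_p\setminus\{(p)\}\cong\coprod_{q\lessdot p}\Gamma_q.\]

For each $p\neq\top$ we construct, by induction, a complex $F_p$ over $\Gamma_p$ and a natural transformation $F_p\to X\pi$ which is the identity on each cell. Such a transformation preserves labels. For convex $I\subset P$ it induces maps $F_p(\pi^{-1}I)\to X(I)$ compatible with the cofiber sequences above. For $I=\{r\}$ the induced map is the sum map $\bigoplus_{\pi\gamma=r}S_r\to S_r$.

For $p=\bot$ take the single cell $S_\bot$. Let $p\ne\bot$, allowing $p=\top$ for now. The $F_q$ with $q\lessdot p$ form a complex $G$ over $\Gamma_p'$. To construct $F_p$ it is enough to lift $\alpha_p\colon S_p\to X(P_{<p})$ to $G(\Gamma'_p)$.

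We lift from the top downwards. Let $U$ and $U'=U\sqcup\{r\}$ be up-sets of $P_{<p}$, and suppose that $\alpha_U\colon S_p\to G(\pi^{-1}U)$ lifts the projection of $\alpha_p$ to $X(U)$. The obstruction to lifting $\alpha_U$ to $G(\pi^{-1}U')$ is the composite
\begin{equation}\label{obs}
S_p\xrightarrow{\ \alpha_U\ }G(\pi^{-1}U)\longrightarrow\bigoplus_{\pi\gamma=r}S_r
\end{equation}
with the connecting morphism.

Fix $\gamma$ with $\pi\gamma=r$, and let $I_\gamma$ be the set of elements of $\Gamma_p'$ strictly above $\gamma$. It is totally ordered and contained in $\pi^{-1}U$. Since $I_\gamma\cup\{\gamma\}$ is an up-set, the $\gamma$-component of (\ref{obs}) factors as
\[S_p\longrightarrow G(I_\gamma)\longrightarrow S_r.\]
If $\gamma$ is a single cover, then $I_\gamma$ is empty and the component is zero. Otherwise this is a defining system for $w(\gamma)$, so the component is given by an element $t_\gamma\in\br{w(\gamma)}$.

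Suppose that $(r,p)\neq(\bot,\top)$. Then $\gamma$ is a proper segment of a maximal chain, so $t_\gamma=0$ by hypothesis. Hence $\alpha_U$ lifts. The image of a lift in $X(U')$ differs from the projection of $\alpha_p$ by a morphism which factors through $S_r$. The sum map onto $S_r$ is split surjective, so we can correct the lift and remove this difference. This completes the construction of $F_p$ for $p\neq\top$.

For $p=\top$ the same procedure reaches $U=P\setminus\{\bot,\top\}$ and $r=\bot$. The composite of (\ref{obs}) with the sum map is then the obstruction to lifting $S_\top\to X(U)$ to $X(P_{<\top})$. It is zero, because $\alpha_\top$ is a lift. Therefore $\sum_\gamma t_\gamma=0$.
\end{proof}

\section{The braided track groupoid}\label{groupoid}

From now on $R$ is an $E_2$-ring spectrum, unless otherwise stated.

The inclusion $\mathbb CP^\infty\to BU$, Bott periodicity and the $J$-homomorphism give an $E_2$-map
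\[\Z\simeq\Omega^2\mathbb CP^\infty\longrightarrow\Omega^2BU\simeq\Z\times BU\longrightarrow\mathrm{Pic}(\Sph),\qquad p\mapsto S^{2p},\]
see \cite{rot}. It provides equivalences $m_{p,q}\colon S^{2p}\wedge S^{2q}\simeq S^{2p+2q}$ and tracks $\theta_{p,q}$ between $m_{q,p}\tau$ and $m_{p,q}$, where $\tau$ is the symmetry. These tracks satisfy both hexagon axioms. Pasting $\theta_{p,q}$ with $\theta_{q,p}$ gives a self-track of an equivalence of spheres, that is, an element $\omega(p,q)\in\pi_1\Sph$.

\begin{lem}\label{omega}
$\omega(p,q)=pq\,\eta$.
\end{lem}

\begin{proof}
The hexagon axioms make $\omega$ biadditive, so we may take $p=q=1$. The symmetry of $S^2\wedge S^2$ is induced by a rotation of $\mathbb R^4$ through the angle $\pi$ in one plane. Undoing the rotation gives a track to the identity. Pasting this track with itself gives the generator of $\pi_1SO(4)$, whose image in $\pi_1\Sph$ is $\eta$. The only other track differs from it by $\eta$, and gives the same result since $2\eta=0$.
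\end{proof}

Let $\G_p$ be the fundamental groupoid of $\Map(S^{2p},R)$. It is a Picard groupoid under addition. The $E_2$-map above makes $\G=\coprod_p\G_p$ a braided monoidal groupoid under multiplication. The braiding $c_{x,y}\colon xy\to yx$ is the pasting of the half twist of $R$ with $\theta_{p,q}$. The product and the braiding come from maps and homotopies of spectra, so they are additive in each variable.

Translation to the base point assigns a class $\cl(f)\in\pi_{2p+1}R$ to each automorphism $f$ in $\G_p$. This class is additive under composition and under sums, and invariant under conjugation. Moreover $\cl(1_x\cdot f)=x\cl(f)$ and $\cl(f\cdot1_x)=\cl(f)x$. The additive symmetry $s_{x,x}$ of $x+x$ has class $x\eta$. This follows by naturality from the case of $1\in\pi_0\Sph$, where the transposition represents $\eta$.

\begin{defn}
The \emph{cup-one square} of $a\in\pi_{2p}R$ is $\sq(a)=\cl(c_{a,a})$, for any object of $\G_p$ representing $a$.
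\end{defn}

The double braiding is the pasting of the full twist with $\theta_{p,q}$ and $\theta_{q,p}$. By Lemma \ref{omega},
\begin{equation}\label{double}
\cl(c_{b,a}c_{a,b})=[a,b]+\frac{\abs a\abs b}4\,ab\eta.
\end{equation}
The mirror braiding $c_{y,x}^{-1}$ corresponds to the opposite sense of rotation. It changes the signs of $\sq(a)$ and $[a,b]$. The next proof applies to either braiding.

\begin{thm}\label{cup}
Laws \emph{(H11)} and \emph{(H12)} hold.
\end{thm}

\begin{proof}
There are two ways of expanding $(a+b)(a+b)$, according to which factor is expanded first. They differ by the additive symmetry of the two middle terms. Since the braiding is biadditive, $c_{a+b,a+b}$ is conjugate to $c_{a,a}+f+c_{b,b}$, where
\[f=s_{ba,ab}\circ(c_{a,b}+c_{b,a})\colon ab+ba\longrightarrow ab+ba.\]
By naturality of $s$,
\[(1+c_{a,b})^{-1}\circ f\circ(1+c_{a,b})=(c_{b,a}c_{a,b}+1)\circ s_{ab,ab}.\]
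Hence $\cl(f)=\cl(c_{b,a}c_{a,b})+ab\eta$. Now (H11) follows from (\ref{double}), because $(\abs a/2)^2\equiv\abs a/2$ modulo $2$.

The hexagon axioms give
\[c_{ab,ab}=(1_a\cdot c_{a,b}\cdot1_b)\circ(c_{a,a}\cdot c_{b,b})\circ(1_a\cdot c_{b,a}\cdot1_b).\]
This is conjugate to $(1_a\cdot c_{b,a}c_{a,b}\cdot1_b)\circ(c_{a,a}\cdot c_{b,b})$. Taking classes and using (\ref{double}) gives (H12).
\end{proof}

\section{Tensor products of complexes}

The $\infty$-category of modules over the $E_2$-ring spectrum $R$ is monoidal. Its tensor product preserves colimits in each variable, its unit is $R$, and the endomorphisms of the unit recover $R$ as an $E_2$-ring spectrum \cite[4.8.5, 7.1.2]{HA}. The two multiplications provided by Dunn additivity \cite[5.1.2.2]{HA} are composition and tensor product. Thus $a\otimes1=a=1\otimes a$ for $a\in\pi_*R$, and the half twist is the interchange track between $(a\otimes1)(1\otimes b)$ and $(1\otimes b)(a\otimes1)$. Graded morphisms satisfy
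\[(f\otimes g)(f'\otimes g')=(-1)^{\abs g\abs{f'}}ff'\otimes gg'.\]

If $K$ and $L$ are complexes over $P$ and $P'$, then $K\otimes L$ is a complex over $P\times P'$, with $(K\otimes L)(I\times I')=K(I)\otimes L(I')$.

\begin{lem}\label{grid}
Let $K$ and $L$ be complexes over $\{0<\dots<p\}$ and $\{0<\dots<q\}$, with words $(a_1,\dots,a_p)$ and $(c_1,\dots,c_q)$. Let their generators be $\iota_i$ and $\kappa_j$, with $\abs{\kappa_0}=0$. Give $K\otimes L$ the generators $\iota_i\otimes\kappa_j$. Then
\begin{align*}
(i-1,j)\lessdot(i,j)&\quad\text{has label}\quad(-1)^{\nm{a_i}(\nm{c_1}+\dots+\nm{c_j})}a_i,\\
(i,j-1)\lessdot(i,j)&\quad\text{has label}\quad c_j.
\end{align*}
\end{lem}

\begin{proof}
Put $e_i=\abs{\iota_i}$ and $f_j=\abs{\kappa_j}=\nm{c_1}+\dots+\nm{c_j}$. The connecting morphisms are $\delta\otimes1$ and $1\otimes\delta$. They satisfy
\begin{align*}
(\delta\otimes1)(\iota_i\otimes\kappa_j)&=(-1)^{e_{i-1}+\abs{a_i}f_j}(\iota_{i-1}\otimes\kappa_j)a_i,\\
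(1\otimes\delta)(\iota_i\otimes\kappa_j)&=(-1)^{e_i+f_{j-1}}(\iota_i\otimes\kappa_{j-1})c_j.
\end{align*}
Compare these with (\ref{label}).
\end{proof}

\begin{thm}\label{shuffle}
Law \emph{(H13)} holds.
\end{thm}

\begin{proof}
The sequences $u$ and $v$ are proper segments of the shuffle $uv$. By Lemma \ref{basic} they are the words of complexes $K$ and $L$. The maximal chains of the product poset correspond to the shuffles $w$. By Lemmas \ref{grid} and \ref{basic}, the bracket of the chain corresponding to $w$ is $\varepsilon(w)\br w$. Apply Theorem \ref{paths} to $K\otimes L$.
\end{proof}

For (H9) and (H10) we need to know how the top cell of a tensor square is attached. Let $K$ be the complex over $\{0<1\}$ with label $a$ and bottom cell $R$, and let $\iota_0\colon R\to K$ be the inclusion. Let
\[Z=(K\otimes R)\cup_R(R\otimes K)\]
be the part of $K\otimes K$ below the top cell. Write $\alpha$ for the attaching morphism of the top cell and $\nabla\colon Z\to K$ for the fold map.

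\begin{lem}\label{fold}
If $\abs a$ is even, then $\nabla\alpha(\iota_1\otimes\iota_1)=\pm\iota_0\sq(a)$, with a universal sign. We choose the sense of rotation for which this sign is $+$.
\end{lem}

\begin{proof}
Write $K$ as the cofiber of a map $\tilde a\colon S\to R$ representing $a$, where $S=S^{\abs a}\wedge R$. Let $h\colon\iota_0\tilde a\Rightarrow0$ be the canonical track. The module $K\otimes K$ is the total cofiber of the tensor square of $\tilde a$. This square commutes by the interchange track
\[\chi\colon\tilde a\,(1\otimes\tilde a)\Rightarrow\tilde a\,(\tilde a\otimes1)\]
between maps $S\otimes S\to R$. Hence $\alpha$ corresponds to the self-track of $0\colon S\otimes S\to Z$ obtained by pasting $\chi$ with the null-homotopies in the two copies of $K$. After folding, this self-track is
\[0\overset{h(1\otimes\tilde a)}{\Longleftarrow}\iota_0\tilde a(1\otimes\tilde a)\overset{\iota_0\chi}{\Longrightarrow}\iota_0\tilde a(\tilde a\otimes1)\overset{h(\tilde a\otimes1)}{\Longrightarrow}0.\]

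The maps $\tilde a\otimes1$ and $1\otimes\tilde a$ from $S\otimes S$ to $S$ differ by the symmetry of $S^{\abs a}\wedge S^{\abs a}$. The track chosen in Section \ref{groupoid} therefore induces a track $\theta\colon\tilde a\otimes1\Rightarrow1\otimes\tilde a$. By the interchange law for tracks,
\[h(\tilde a\otimes1)=h(1\otimes\tilde a)\circ\iota_0\tilde a\theta.\]
So the self-track above is conjugate to $\iota_0(\tilde a\theta\circ\chi)$. As $\chi$ is the half twist, the loop $\tilde a\theta\circ\chi$ has class $\pm\sq(a)$. The signs which arise depend on orientation conventions but not on $a$, since $\abs a$ is even.
\end{proof}

\begin{thm}\label{repeat}
Laws \emph{(H9)} and \emph{(H10)} hold.
\end{thm}

\begin{proof}
The sequence $(b_1,\dots,b_m,a)$ is a proper segment of $(a,b_1,\dots,b_m,a)$. By Lemma \ref{basic} it is the word of a complex $L$ over $\{0<\dots<m+1\}$, and we may assume that $L[m,m+1]=K$. Let $X=L\otimes K$, a complex over $P=\{0<\dots<m+1\}\times\{0<1\}$. Denote its generators by $\iota_{ij}$. Put
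\[\top=(m+1,1),\qquad W=\{(i,j)\mid i<m\}.\]
Then $X(P_{<\top})/X(W)=Z$.

We first change the cells of $Z$. Let $N$ be the fiber of $\nabla$, so that $Z=(K\otimes R)\oplus N$. The module $N$ is a cell. Its generator $\iota_N$ maps to $\iota_{m,1}-\iota_{m+1,0}$ in $Z/R$.

Let $P'$ be the poset obtained from $P$ by deleting the single relation $(m,0)<(m,1)$. This creates no new covers. Define a complex $X'$ over $P'$ as follows. It agrees with $X$ on $W\cup\{(m,0),(m+1,0)\}$. Its value at $(m,1)$ is the pull-back $N\times_ZX(P_{<\top})$, which is an extension of $N$ by $X(W)$. The natural map $X'(P'_{<\top})\to X(P_{<\top})$ is an equivalence, because it is one on $X(W)$ and on the quotients by $X(W)$. We use it to attach the top cell of $X$ to $X'$.

The label of $(m-1,1)\lessdot(m,1)$ is the same in $X'$ as in $X$. Indeed the connecting morphism $Z\to S_{m-1,1}$ factors through the projection $Z\to S_{m,1}$, which sends $\iota_N$ to $\iota_{m,1}$. By Lemma \ref{grid}, the attaching morphism of the top cell sends $\iota_\top$ to the following element of $\pi_*(Z/R)$:
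\[\iota_{m,1}\,a+(-1)^{\nm a}\iota_{m+1,0}\,a=\iota_N\,a+\iota_{m+1,0}\bigl(1+(-1)^{\nm a}\bigr)a.\]
Thus the label of $(m,1)\lessdot\top$ is also unchanged. The label of $(m+1,0)\lessdot\top$ becomes $2a$ if $\abs a$ is odd, and $0$ if $\abs a$ is even.

The poset $P'$ has one maximal chain through $(m+1,0)$. It has one more for each $0\le j<m$, which passes through $(j,0)\lessdot(j,1)$. By Lemma \ref{grid} the bracket of the latter is
\begin{equation}\label{jth}
(-1)^{\nm a(\nm{b_{j+1}}+\dots+\nm{b_m}+1)}\br{b_1,\dots,b_j,a,b_{j+1},\dots,b_m,a}.
\end{equation}

If $\abs a$ is odd, the sign in (\ref{jth}) is $+1$, and the chain through $(m+1,0)$ has word $(b_1,\dots,b_m,a,2a)$. Theorem \ref{paths} gives (H9).

If $\abs a$ is even, the attaching morphism of the top cell has zero component in $S_{m+1,0}$. It therefore lifts to $X'(P'\setminus\{(m+1,0),\top\})$. A lift defines a complex over $P''=P'\setminus\{(m+1,0)\}$, in which $(m,0)\lessdot\top$ is a new cover. Its label $y$ satisfies $\iota_0y=\iota_0\sq(a)$ in $\pi_*K$ by Lemma \ref{fold}. Hence $y-\sq(a)\in a\cdot\pi_*R$.

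We may add to the lift any composite of a degree zero map $S_\top\to S_{m+1,0}$ with the attaching morphism of $S_{m+1,0}$. This changes $y$ by an arbitrary element of $a\cdot\pi_*R$ of the right degree, and changes no other label. So we can arrange that $y=\sq(a)$. The maximal chains of $P''$ now give $\br{b_1,\dots,b_m,\sq(a)}$ and the brackets (\ref{jth}). Theorem \ref{paths} gives (H10).
\end{proof}

\section{Universal examples}\label{examples}

We first compute brackets in a class of dg algebras. The argument is the classical description of Massey products as differentials in the bar construction, compare \cite{may}.

Fix $n\ge3$. Let $A=A_0\oplus\dots\oplus A_n$ be a dg algebra over $\Z$ with an additional grading by \emph{weight}, whose underlying abelian groups are free. Assume that $A_0=\Z$, that $H_*A_1=V$ is free and concentrated in positive degrees, and that $A_k$ is acyclic for $1<k<n$.

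Let $BA$ be the reduced bar construction and let $s$ denote suspension. The projection $A/A_n\to\Z\oplus A_1$ is a quasi-isomorphism, so the weight $n$ part of $B(A/A_n)$ has homology $(sV)^{\otimes n}$. The exact sequence of complexes
\[0\longrightarrow sA_n\longrightarrow(BA)_n\longrightarrow B(A/A_n)_n\longrightarrow0\]
has a connecting homomorphism $\partial\colon(sV)^{\otimes n}\to H_*A_n$.

\begin{lem}\label{bar}
For $a_1,\dots,a_k\in V$, the bracket $\br{a_1,\dots,a_k}$ is $\{0\}$ if $k<n$, and is $\{-\partial[a_1|\cdots|a_n]\}$ if $k=n$.
\end{lem}

\begin{proof}
Take a defining system (\ref{massey}). The $y_{ij}$ need not be homogeneous in weight. They have positive degree, so they lie in the augmentation ideal. The value $t$ thus has components only in weights $\ge2$, and it is homologous to its component $t_n$ of weight $n$. Put
\[z=\sum_{l\ge2}\ \sum_{0<i_1<\dots<i_{l-1}<k}[y_{0,i_1}|y_{i_1,i_2}|\cdots|y_{i_{l-1},k}]\in BA.\]
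The bar differential is the coderivation with components $[y]\mapsto-[dy]$ and $[y|y']\mapsto-[\bar yy']$. By (\ref{massey}) we have $dz=-[t]$. Hence $t_n$ represents $-\partial$ of the class of $z_n$.

Only the summand $l=n$ contributes to the image of $z_n$ in $B(\Z\oplus A_1)_n=(sA_1)^{\otimes n}$. This image is therefore $0$ for $k<n$, and represents $[a_1|\cdots|a_n]$ for $k=n$. The brackets are non-empty by Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose a homogeneous basis $x_1,\dots,x_r$ of $V$. We work with $\mathbb N^r$-graded $H\Z$-modules, placing $x_i$ in the $i$-th unit multidegree. The weight of a multidegree is the sum of its coordinates. All $E_\infty$-algebras in this proof equal $H\Z$ in weight $0$, and $\bar C$ denotes the positive weight part of $C$. Let $Q=\Z\oplus V$ be the square-zero algebra.

Truncation $\tau$ to weights $<n$ is symmetric monoidal and preserves limits and colimits. On $E_\infty$-algebras it has a left adjoint $\Lambda$, which sends the truncated free algebra $\tau\Sym M$ to $\Sym M$ for $M$ in weights $1,\dots,n-1$. Resolving a truncated algebra $C$ by free ones gives
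\begin{equation}\label{resol}
\Lambda C=\bigl\lvert\,\Sym(\mathbb T^\bullet\bar C)\,\bigr\rvert,\qquad\mathbb TM=\overline{\tau\Sym M}.
\end{equation}
In particular $\tau\Lambda C\simeq C$. Put $U=\Lambda\tau Q$. The counit $U\to Q$ is an equivalence in weights $<n$. Let $R$ be the truncation of $U$ to weights $\le n$, summed over all multidegrees. It is a connective $E_\infty$-ring spectrum.

The bar construction $BC=H\Z\otimes_CH\Z$ is a push-out of $E_\infty$-algebras, so it commutes with $\tau$ and $\Lambda$. Thus $BU\simeq\Lambda\tau BQ$. The ring $H_*BQ$ is $\bigoplus_k(sV)^{\otimes k}$ with the shuffle product. In multidegree $\nu$ it is concentrated in degree $\ell(\nu)=\sum_i\nu_i\nm{x_i}$.

Call a graded module \emph{$\ell$-connective} if in each multidegree $\nu$ it has no homology below degree $\ell(\nu)$. Write $H_\ell$ for its homology in the degrees $\ell(\nu)$. Since $\ell$ is additive, $\ell$-connective modules are closed under tensor products, and $H_\ell(M\otimes M')=H_\ell M\otimes H_\ell M'$ for such modules. They are also closed under colimits.

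Apply (\ref{resol}) to $C=\tau BQ$. Every term of the simplicial object is $\ell$-connective, so $H_\ell\Sym\bar C\to H_\ell BU$ is surjective. Moreover $H_\ell\Sym^k\bar C$ is a quotient of $(H_\ell\bar C)^{\otimes k}$. Hence the ring $H_\ell BU$ is generated in weights $<n$. The ring homomorphism $H_*BU\to H_*BQ$ is an isomorphism in those weights, and it vanishes outside the degrees $\ell(\nu)$. Its image in weight $n$ is therefore exactly the span $\mathrm{Sh}_n$ of the shuffle products.

Finally, model the underlying $E_1$-algebra of $U$ by a cofibrant weight-graded dg algebra which is $\Z$ in weight $0$, see \cite{shipley} and \cite[4.1.8]{HA}. Let $A$ be its truncation to weights $\le n$. Then $A$ models $R$ and satisfies the hypotheses of Lemma \ref{bar}, which gives (1) and (2). The projection $A\to A/A_n$ models $R\to Q$. By exactness, the kernel of $\partial$ is the image just computed. This proves (3).
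\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $V$ have rank $n$. Let $A$ be the free dg algebra on symbols $y_w$, one for each non-empty word $w$ of length $<n$ in a basis of $V$, with
\[dy_w=-\sum_{w=w'w''}\bar y_{w'}y_{w''}.\]
Give $y_w$ weight equal to the length of $w$, and truncate to weights $\le n$. In weights $<n$ this is the cobar construction of the tensor coalgebra on $sV$, so Lemma \ref{bar} applies. There are no generators of weight $n$. Hence $(BA)_n$ is acyclic and $\partial$ is injective.

The $n!$ brackets of the basis elements, taken in all orders, are thus linearly independent, and they remain so in $A\otimes\mathbb Q$. In $H_*(A\otimes\mathbb Q)$ any product of two classes of positive weight is zero, so this ring is commutative. A map of rational spectra is determined up to homotopy by its effect on homotopy groups. The associated ring spectrum is therefore homotopy commutative.

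For the second claim take the suspension spectrum of the free $E_2$-space on two points $a,b$. The components of this space classify the groups of braids whose strands are coloured by $a$ and $b$. The Hurewicz images of $[a,b]$ and $ab[a,b]$ are the classes of braids in which the two colours have linking number $\pm1$. They have infinite order.
\end{proof}

\section{Duality}

Define the dual of a module $X$ by $\map(Y,X^\vee)=\map(Y\otimes X,R)$. This is an exact contravariant functor. It satisfies $R^\vee=R$, $a^\vee=a$ for $a\in\pi_*R$, and $(fg)^\vee=(-1)^{\abs f\abs g}g^\vee f^\vee$. As for chain complexes, the dual of a cofiber sequence with connecting morphism $\delta$ has connecting morphism $-\delta^\vee$.

The dual of a cell with generator $\iota$ is a cell with generator $\iota^*=(\iota^{-1})^\vee$. A complex $K$ over a chain has a dual complex over the opposite chain, with $K^\vee(I)=K(I)^\vee$.

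\begin{thm}\label{reverse}
Law \emph{(H7)} holds.
\end{thm}

\begin{proof}
Take a defining system $(Y,\alpha,\beta)$ for $a_1,\dots,a_n$ with value $t$. Put $e_i=\abs{\iota_i}$ and assume that $e_0=0$. Dualizing $\iota_{i-1}^{-1}\delta=(-1)^{e_{i-1}}a_i\iota_i^{-1}$ gives
\[\delta^\vee\iota_{i-1}^*=(-1)^{\abs{a_i}e_i}\iota_i^*a_i.\]
So $-\delta^\vee$ has label $-(-1)^{\nm{a_i}e_i}a_i$. The triple $(Y^\vee,-\beta^\vee,-\alpha^\vee)$ is a defining system for these labels, in reverse order. Since $\abs t=e_n-2$, dualizing $\iota_0^{-1}\beta\alpha=t\iota_n^{-1}$ shows that its value is $-(-1)^{e_n}t$. We also have
\[\sum_i\nm{a_i}e_i\equiv e_n+\sum_{i<j}\nm{a_i}\nm{a_j}\pmod 2.\]
By Lemma \ref{basic} this gives one inclusion in (H7). The other follows by symmetry.
\end{proof}

The Jacobi identity expresses that a null-homotopic map has trace zero. The proof is modelled on the additivity of traces \cite{trace}.

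\begin{thm}\label{cyclic}
Law \emph{(H8)} holds.
\end{thm}

\begin{proof}
We first prove the law up to signs. Every sign $\pm$ below is a product of constant signs and Koszul signs. It thus depends only on the indices and on the parities of the $\abs{a_i}$.

By Lemma \ref{basic} there is a complex $K$ over $\{0<\dots<n-1\}$ with word $(a_1,\dots,a_{n-1})$ and $\abs{\iota_0}=0$. By the previous proof, $K'=K^{\vee\vee}$ has word $(\pm a_1,\dots,\pm a_{n-1})$. Denote its cells by $S_j'$.

The complex $E=K\otimes K^\vee$ has cells $S_i\otimes S_j^\vee$, where $(i,j)\le(i',j')$ if $i\le i'$ and $j\ge j'$. Its bottom cell is $(0,n-1)$. Let $E_<$ and $E_\le$ be its values on the down-sets $\{i<j\}$ and $\{i\le j\}$.

Let $\varphi$ be a graded morphism to $R$, defined on the part of $E$ strictly below a cell $(i,j)\ne(0,n-1)$, which sends the bottom generator to $a_n$. We claim that the obstruction to extending $\varphi$ over the cell $(i,j)$ lies in
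\begin{equation}\label{cyc}
\pm\br{a_{j+1},\dots,a_n,a_1,\dots,a_i}.
\end{equation}
The domain of $\varphi$ is the push-out of $K[0,i-1]\otimes K^\vee[j,n-1]$ and $K[0,i]\otimes K^\vee[j+1,n-1]$ along $K[0,i-1]\otimes K^\vee[j+1,n-1]$. So $\varphi$ is adjoint to a commutative square
\[\begin{array}{ccc}
K[0,i-1]&\longrightarrow&K'[j,n-1]\\
\downarrow&&\downarrow\\
K[0,i]&\longrightarrow&K'[j+1,n-1].
\end{array}\]
Here empty intervals give $0$, and we suspend the left column so that the horizontal maps have degree zero. The obstruction is adjoint, up to sign, to the induced map $S_i\to\Sigma S_j'$ of vertical cofibers. This map factors through the cofiber $Y$ of the diagonal of the square.

The module $Y$ is an extension of $\Sigma K[0,i-1]$ by $K'[j+1,n-1]$. It is therefore filtered, with cells
\[S'_{j+1},\dots,S'_{n-1},\Sigma S_0,\dots,\Sigma S_{i-1}.\]
Consider the morphisms between consecutive cells in $S_i\to Y\to\Sigma S'_j$. They are the connecting morphisms of $K'$ and $K$, except at the passage from $S_0$ to $S'_{n-1}$, where the morphism is adjoint to the restriction of $\varphi$ to the bottom cell. This also holds when $i=0$ or $j=n-1$. After shifting the two end cells we obtain a defining system for $\pm a_{j+1},\dots,\pm a_n,\pm a_1,\dots,\pm a_i$. This proves the claim.

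For $i<j$ the sequence in (\ref{cyc}) is a proper segment of a rotation of $(a_1,\dots,a_n)$, so the obstruction vanishes. We can therefore construct $\varphi\colon E_<\to R$ cell by cell. The obstruction at the diagonal cell $(k,k)$ is then $\pm t_k$ for some
\[t_k\in\br{a_{k+1},\dots,a_n,a_1,\dots,a_k}.\]

Now regard $K$ as an object of the monoidal $\infty$-category of $\Z$-filtered modules, with $S_k$ in filtration $k$. It is an iterated extension of invertible objects, so it is dualizable. Its dual is $K^\vee$, with $S_k^\vee$ in filtration $-k$. The coevaluation is a filtered map, that is, a map $u\colon R\to E_\le$. Passage to the associated graded object is monoidal. Hence the components of $u$ in
\[E_\le/E_<=\bigoplus_kS_k\otimes S_k^\vee\]
are the coevaluations of the cells, namely $\pm\iota_k\otimes\iota_k^*$. The composite of this projection of $u$ with the connecting morphism to $E_<$ is zero. Composing further with $\varphi$ we obtain
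\[\sum_{k=0}^{n-1}\epsilon_kt_k=0,\]
for signs $\epsilon_k$ which depend only on $n$, $k$ and the parities of the $\abs{a_i}$.

It remains to identify these signs. Apply the result to the ring spectrum of Theorem \ref{main2}, where $V$ has a basis $a_1,\dots,a_n$ of positive degrees with the given parities. Writing $\rho_k$ for the $k$-th rotation of the word $a_1\cdots a_n$, we get $\sum_k\epsilon_k\rho_k\in\mathrm{Sh}_n$.

Rescale each word in which every letter occurs once by the Koszul sign, computed with $\nm{-}$, of the corresponding permutation. This turns the signed shuffle sums into unsigned ones, up to an overall sign. It multiplies $\rho_k$ by the sign $\zeta_k$ which appears in (H8). Unsigned shuffle sums are orthogonal to Lie polynomials for the pairing in which the words are orthonormal \cite{ree}. The Lie monomial
\[[a_{k+1},[a_{k+2},\dots,[a_{k-1},a_k]\cdots]],\]
formed with ordinary commutators and with indices modulo $n$, contains $\rho_k$ with coefficient $1$ and $\rho_{k+1}$ with coefficient $-1$. It contains no other rotation, since each of its words begins or ends with $a_{k+1}$. Thus $\epsilon_k\zeta_k=\epsilon_{k+1}\zeta_{k+1}$ for all $k$, and (H8) follows.
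\end{proof}

\end{document}
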